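\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\calclayout

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}

\title[On the characterization of the Boltzmann distribution]
{A short proof of the Sandomirskiy--Tamuz characterization of the
Boltzmann distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sandomirskiy and Tamuz showed that Boltzmann reweighting is the only
operation on finitely supported probability measures on the natural
numbers, integers or rationals that preserves supports and commutes with
convolution. We deduce their theorem from one polynomial identity, by
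comparing coefficients. The same argument covers measures with rational
masses and measures on any ordered abelian group. In particular, it answers
their question about $\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}

A physical system in thermal equilibrium occupies a state of energy $E$
with probability proportional to $\ee^{-\beta E}$, where $\beta$ is the
inverse temperature. This rule turns one probability measure, which records
how the states are spread over the energy levels, into another, the
Boltzmann distribution of the energy. It neither creates nor destroys
energy levels. It also treats non-interacting systems as independent: since
their energies add, this means that it commutes with convolution.

Sandomirskiy and Tamuz~\cite{ST} discovered that no other rule has these
two properties. The purpose of this note is to give a proof of their
theorem that takes about a page and relies on no outside results.

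\subsection*{Definitions and Results}

For an additive semi-group $S\subseteq\R$, write $\Prob(S)$ for the
finitely supported probability measures on $S$. A \emph{support-preserving
endomorphism} of $\Prob(S)$ is a map $\Phi\colon\Prob(S)\to\Prob(S)$ such
that, for all $\mu$ and $\nu$,
\begin{equation}\label{eq:axioms}
  \operatorname{supp}\Phi[\mu]=\operatorname{supp}\mu
  \qquad\text{and}\qquad
  \Phi[\mu*\nu]=\Phi[\mu]*\Phi[\nu].
\end{equation}
No continuity or measurability is assumed. Each $\beta\in\R$ provides an
example, the Boltzmann map
\[
  \Phi_\beta[\mu](s)
  =\frac{\mu(s)\,\ee^{-\beta s}}{\sum_t\mu(t)\,\ee^{-\beta t}}.
\]

\begin{maintheorem}[{\cite[Theorem 1]{ST}}]\label{thm:main}
Let $S$ be one of $\Z_{\geq0}$, $\Z$ and $\Q$. Every support-preserving
endomorphism of $\Prob(S)$ equals $\Phi_\beta$ for some $\beta\in\R$.
\end{maintheorem}

Written in terms of generating functions, the case $S=\Z_{\geq0}$ is the
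polynomial version of the result, \cite[Theorem 2]{ST}.

\subsection*{Proof techniques}

The proof in~\cite{ST} uses theorems of Poincar\'e and P\'olya to extend
$\Phi$ to all polynomials without positive roots. It factors these by the
fundamental theorem of algebra, and determines $\Phi$ on the linear factors
and then on successively larger families of quadratic ones, the last stage
using the iterates of $a\mapsto a^2-2$.

We need neither the extension nor the factorization into irreducibles.
Instead, we scale generating functions to have constant term $1$, and show
directly that each coefficient of the image of $p$ depends only on the
corresponding coefficient of $p$. If $u$ is a non-constant term of
$p=1+u+w$, the reason is the identity
\[
  (1+u+w)\,\bigl(1+uw+u^2(u+w)\bigr)
  =(1+u)\,\bigl(1+w+u(u+w)^2\bigr).
\]
All four factors have non-negative coefficients, and the second factor on
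each side contributes nothing in the degree of $u$. This is a fact about
supports, so it remains true after $\Phi$ is applied. Hence the images of
$p$ and of $1+u$ agree in that degree. The theorem then follows by
multiplying two binomials.

\subsection*{Rational masses and other groups}

Two further results come from the same argument. Let
$\Prob_\Q(S)\subseteq\Prob(S)$ consist of the measures whose masses are all
rational.

\begin{maintheorem}\label{thm:rational}
Let $S$ be one of $\Z_{\geq0}$, $\Z$ and $\Q$. Every map
$\Phi\colon\Prob_\Q(S)\to\Prob(S)$ satisfying \eqref{eq:axioms} is the
restriction of some $\Phi_\beta$.
\end{maintheorem}

For $S=\Z_{\geq0}$ this is \cite[Theorem 3]{ST}, which is proved there with
an additional automatic continuity argument based on the Farkas lemma.

The definition \eqref{eq:axioms} also makes sense when $S$ is an
\emph{ordered abelian group}, that is, an abelian group with a
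translation-invariant total order. Examples are $\R$, and $\Z^d$ with the
lexicographic order.

\begin{maintheorem}\label{thm:groups}
Let $S$ be an ordered abelian group. For every support-preserving
endomorphism $\Phi$ of $\Prob(S)$ there is an additive map
$\pi\colon S\to\R$ such that
\begin{equation}\label{eq:tilt}
  \Phi[\mu](s)=\frac{\mu(s)\,\ee^{-\pi(s)}}{\sum_t\mu(t)\,\ee^{-\pi(t)}}
  \qquad\text{for all }\mu\in\Prob(S),\ s\in S.
\end{equation}
\end{maintheorem}

Additive maps on $\Z^d$ have the form $\pi(s)=\beta\cdot s$ with
$\beta\in\R^d$, so the question about $\Prob(\Z^d)$ raised in~\cite{ST} has
a positive answer. For $S=\R$, the theorem says that the endomorphisms
built in~\cite{ST} from solutions of the Cauchy equation are the only ones.

Some assumption on the group is needed. The map $\mu\mapsto\mu*\mu*\mu$ is
a support-preserving endomorphism of $\Prob(\Z/2\Z)$ other than the
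identity, although the only additive map $\Z/2\Z\to\R$ is zero.

\subsection*{Open questions}

Two conjectures of~\cite{ST} lie outside our argument. One concerns
compactly supported measures on $\R$; we use an atom at the bottom of the
support, which these need not have. The other concerns endomorphisms that
are allowed to shrink supports, and which may therefore remove that atom.

\subsection*{Related literature}

The closest work is~\cite{ST}, which contains the only earlier proof of
Theorem~\ref{thm:main} known to us; our comparisons and theorem numbers
refer to its arXiv version. From it we take the passage to generating
functions, the use of translations, and the idea of constraining $\Phi$
through a factor with coefficients of both signs, chosen to make certain
coefficients of a product vanish. Sandomirskiy and Tamuz also remark that
the theorem is easy once $\Phi$ is known to reweight by a fixed function.
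What we add is Lemma~\ref{lem:key}, where an explicit factor is adapted to
an arbitrary polynomial and an arbitrary one of its terms.

That polynomials with non-negative coefficients do not factor uniquely is
classical. The standard example
\[
  (1+x+x^2)(1+x^3)=(1+x)(1+x^2+x^4),
\]
see~\cite{NH}, has the same shape as our identity. The real divisors of
such polynomials were studied by Poincar\'e~\cite{Poincare},
P\'olya~\cite{Polya}, and Motzkin and Straus~\cite{MS}. None of their
results is used below.

\section{Preliminaries}\label{sec:prelim}

Let $S$ be $\Z_{\geq0}$, $\Z$ or $\Q$, let $S_+=\{s\in S: s>0\}$, and fix a
support-preserving endomorphism $\Phi$ of $\Prob(S)$. Denote by $\cN$ the
set of finite formal sums
\[
  p=1+\sum_{s\in S_+}p_s\,x^s,\qquad p_s\geq0,
\]
and put $p_0=1$. We call these polynomials even when the exponents are
fractions. Under the rule $x^sx^t=x^{s+t}$, the set $\cN$ is closed under
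multiplication.

Dividing the coefficients of $p\in\cN$ by their sum gives a probability
measure $\mu_p$, and $\mu_{pq}=\mu_p*\mu_q$. The map $p\mapsto\mu_p$ is a
bijection from $\cN$ onto the measures in $\Prob(S)$ whose support has
minimum $0$; its inverse divides by the mass at $0$. As $\Phi$ sends this
set of measures into itself, the formula $\mu_{F[p]}=\Phi[\mu_p]$ defines a
map $F\colon\cN\to\cN$. By \eqref{eq:axioms},
\begin{equation}\label{eq:F}
  F[p]_s=0\iff p_s=0,
  \qquad\text{and}\qquad
  F[pq]=F[p]\,F[q].
\end{equation}
In particular, for each $s\in S_+$ there is a function
$f_s\colon[0,\infty)\to[0,\infty)$, with $f_s(1)>0$, such that
\[
  F[1+ax^s]=1+f_s(a)\,x^s\qquad\text{for all }a\geq0.
\]

\section{Support-preserving multiplicative maps act coefficient by
coefficient}

We first show that the functions $f_s$ determine $F$, then compute them,
and finally prove the theorems.

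\subsection{Isolating one coefficient}

\begin{lemma}\label{lem:key}
For all $p\in\cN$ and $s\in S_+$, we have $F[p]_s=f_s(p_s)$.
\end{lemma}

\begin{proof}
Let $v=p-1$, $u=p_sx^s$ and $w=v-u$. Each of these has non-negative
coefficients and no constant term, and $w$ has no $x^s$ term. Multiplying
$1+u$ and $p=1+v$ by the same factor $1-u+uv$, we obtain
\begin{align*}
  g&:=(1+u)(1-u+uv)=1+uw+u^2v,\\
  h&:=(1+v)(1-u+uv)=1+w+uv^2.
\end{align*}
Thus $g,h\in\cN$ and $pg=(1+u)h$. Applying $F$ gives
\begin{equation}\label{eq:key}
  F[p]\,F[g]=\bigl(1+f_s(p_s)\,x^s\bigr)\,F[h].
\end{equation}
Every exponent occurring in $uw$, $u^2v$ or $uv^2$ is greater than $s$.
Hence $g$ has no term with exponent in $(0,s]$, and $h$ has no $x^s$ term.
By \eqref{eq:F}, the same holds for $F[g]$ and $F[h]$, respectively, and
both have constant term $1$. So the coefficient of $x^s$ in \eqref{eq:key}
is $F[p]_s$ on the left and $f_s(p_s)$ on the right.
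\end{proof}

\subsection{Products of two binomials}

Write $c(s)=f_s(1)>0$.

\begin{lemma}\label{lem:binomials}
For all $s,t\in S_+$ and $a\geq0$, we have $f_s(a)=c(s)\,a$ and
$c(s+t)=c(s)\,c(t)$.
\end{lemma}

\begin{proof}
For $a,b\geq0$, multiplicativity gives
\[
  F\bigl[1+ax^s+bx^t+ab\,x^{s+t}\bigr]
  =\bigl(1+f_s(a)\,x^s\bigr)\bigl(1+f_t(b)\,x^t\bigr),
\]
and Lemma~\ref{lem:key} computes the coefficients on the left. With
$a=b=1$, the coefficient of $x^{s+t}$ yields $c(s+t)=c(s)\,c(t)$. With
$t=s$, the coefficient of $x^s$ yields $f_s(a+b)=f_s(a)+f_s(b)$. It follows
that $f_s(a)=c(s)\,a$ for rational $a$. Being additive and non-negative,
$f_s$ is non-decreasing, so this holds for all $a\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\beta=-\log c(1)$. If $s=k/n\in S_+$ with $k,n$ positive integers,
then $c(s)^n=c(k)=c(1)^k$ by Lemma~\ref{lem:binomials}, and so
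$c(s)=\ee^{-\beta s}$. The two lemmas now give
$F[p]_s=p_s\,\ee^{-\beta s}$, that is, $\Phi[\mu_p]=\Phi_\beta[\mu_p]$ for
every $p\in\cN$.

Any $\mu\in\Prob(S)$ can be written as $\delta_m*\mu_p$, where $m$ is the
minimum of its support and $p\in\cN$. Both $\Phi$ and $\Phi_\beta$ fix the
point mass $\delta_m$, because they preserve supports. Therefore
\[
  \Phi[\mu]=\delta_m*\Phi[\mu_p]=\delta_m*\Phi_\beta[\mu_p]
  =\Phi_\beta[\mu].
\]
This proves Theorem~\ref{thm:main}.\qed

\subsection{Proofs of Theorems~\ref{thm:rational} and~\ref{thm:groups}}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $\cN_\Q$ consist of the elements of $\cN$ with rational coefficients.
Since $p\in\cN_\Q$ exactly when $\mu_p\in\Prob_\Q(S)$, the construction of
\S\ref{sec:prelim} gives a map $F\colon\cN_\Q\to\cN$ satisfying
\eqref{eq:F}, with each $f_s$ defined on $\Q_{\geq0}$. If $p\in\cN_\Q$,
then the polynomials $1+u$, $g$ and $h$ in the proof of Lemma~\ref{lem:key}
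also lie in $\cN_\Q$, so that lemma holds for $p$. The proof of
Lemma~\ref{lem:binomials} applies with $a$ and $b$ rational. Point masses
belong to $\Prob_\Q(S)$, so we can conclude as in the proof of
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
We may assume that $S\neq\{0\}$. Section~\ref{sec:prelim} and
Lemmas~\ref{lem:key} and~\ref{lem:binomials} use no property of the
exponents other than their commutative addition and translation-invariant
total order, so they apply to $S$ word for word. Thus $F[p]_s=c(s)\,p_s$
for a function $c\colon S_+\to(0,\infty)$ with $c(s+t)=c(s)\,c(t)$.

Every element of $S$ is a difference $s-t$ with $s,t\in S_+$. Set
\[
  \pi(s-t)=\log c(t)-\log c(s).
\]
This is well defined, because $s+t'=s'+t$ implies
$c(s)\,c(t')=c(s')\,c(t)$. The map $\pi$ is additive, and
$c(s)=\ee^{-\pi(s)}$ on $S_+$. Hence \eqref{eq:tilt} holds for the measures
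$\mu_p$. Both sides of \eqref{eq:tilt} commute with convolution by point
masses, so it holds for every $\mu=\delta_m*\mu_p$ in $\Prob(S)$.
\end{proof}

\end{document}
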